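\documentclass[a4paper,11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\Factor}{\ensuremath{\mathsf{Factor}}}
\newcommand{\Base}{\ensuremath{\mathsf{Base}}}
\newcommand{\VCSP}{\ensuremath{\mathsf{VCSP}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{Settling the Complexity of Graph Factors and Matroid Bases\\ with Nonconvex Degree Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing a subgraph that minimizes its edge weight plus, at every vertex, a cost depending on the degree. Call a cost function \emph{almost convex} if, between any two feasible degrees at distance at least three, some degree has cost on or below the chord. We solve the problem for all almost convex costs with $O(m^2)$ weighted matching computations, where $m$ is the number of edges. The same reduction, with matroid parity in place of matching, minimizes such costs over the bases of a linear matroid. This solves the weighted version of Recski's problem on bases with prescribed intersection sizes. Almost convexity is the exact boundary. For matroids, any single function outside the class gives $\np$-hardness. For graphs, we obtain a dichotomy for all valued Boolean edge CSPs with edge weights whose constraints are symmetric or have arity at most three. The main step is a short proof that adjacent solutions leave their runs of ``pair slots'' at no more than two vertices.
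\end{abstract}

\section{Introduction}\label{sec:intro}

In a factor problem, one selects edges of a graph subject to requirements on the number of selected edges at each vertex. The subject goes back to Tutte~\cite{Tut54} and Lov\'asz~\cite{Lov72}, and it includes matching, edge covering, and the allocation of items to agents. In its optimization form, each edge has a weight, and each vertex $v$ pays $f_v(k)$ when its degree is $k$. The value $\infty$ forbids a degree.

Nonconvex costs arise naturally in this setting. They express fixed charges, discounts for pairs, and rounding effects. They also make the problem $\np$-hard in general. Two quite different restrictions are known to restore tractability: the costs may be convex, or they may be hard constraints that never skip two consecutive degrees. Deza and Onn~\cite{DO21} describe the general problem as wide open and ask for its complexity under different classes of functions.

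In this work we determine which cost functions are tractable. We do so both for graphs and for the more general problem in which the solution is a base of a linear matroid and the ``degrees'' are its intersection sizes with the parts of a partition.

\subsection{Related work}\label{sec:related}

A set of integers has \emph{small gaps} if it never omits two consecutive integers between its minimum and its maximum. Cornu\'ejols~\cite{Cor88} showed how to find a factor whose degrees lie in prescribed sets with small gaps. Dudycz and Paluch~\cite{DP17} gave a weakly polynomial algorithm for the version with edge weights. Kobayashi~\cite{Kob25} simplified their analysis and extended it to strongly base orderable jump systems, with objectives that satisfy a corresponding exchange property. Shao and \v{Z}ivn\'y~\cite{SZ23} handled real weights when each set is an interval, a parity interval, or a translate of $\{0,1,3\}$ or $\{0,2,3\}$. They deduced a dichotomy for hard degree constraints on weighted subcubic graphs. For soft constraints, polynomial algorithms are known for convex degree costs~\cite{AS09,DO21} and for simplex matching~\cite{AK11}, which corresponds to particular nonconvex costs at vertices of degree three.

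Recski asked for a base of a linear matroid whose intersection sizes with the parts of a partition lie in prescribed sets with small gaps. Szab\'o~\cite{Sza08} proved that this problem is polynomial, as Recski had conjectured. Seb\H{o}~\cite{Seb26} recently extended the unweighted theory of general factors to jump systems, and asked whether the weighted results can also be proved by reduction to weighted classical factors. The weighted framework of~\cite{Kob25} does not cover matroids that fail to be strongly base orderable, such as the graphic matroid of $K_4$. To our knowledge, no polynomial algorithm was known for the weighted version of Recski's problem.

Our starting point is an idea of Vu, Nguyen, Elbassioni and Rothe~\cite{VNER26}. In max-min allocation with item values in $\{2,q\}$, they encounter a nonconvex cost function. They join consecutive marginals that come in the wrong order into \emph{pair slots}, and represent each slot by an edge in one weighted matching instance. We apply pair slots to arbitrary cost functions. A single gadget can no longer represent the whole function, even for the degree set $\{0,2,3\}$~\cite{SZ23}. It does represent each \emph{run} of consecutive pair slots, so the task becomes finding the right run at every vertex.

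For hard constraints, runs are the maximal parity intervals used in~\cite{DP17,Kob25}, whose local search changes at most two of them at a time. Moving directly from one optimum to the next appears in~\cite{SZ23}. Our new ingredient is Lemma~\ref{lem:two}, which establishes a two-change property for general costs and without strong base orderability.

\subsection{Our contributions}\label{sec:contrib}

Table~\ref{tab:results} places the following results among the earlier ones.

\begin{enumerate}
\item For almost convex degree costs, we find an optimal factor with $O(m^2)$ calls to weighted perfect matching and $O(m^5)$ arithmetic operations, for arbitrary real data. Vertices of degree at most three may also carry asymmetric costs, provided these are \emph{short} (Definition~\ref{def:short}). Convex costs, weighted general factors, and simplex matching are special cases.\footnote{For hard constraints and rational edge weights, a strongly polynomial bound can also be obtained by combining~\cite{DP17} with the preprocessing of Frank and Tardos~\cite{FT87}.}
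\item We minimize the same costs over the bases of a linear matroid in polynomial time. In particular, the weighted version of Recski's problem is polynomial.
\item Every degree cost that is not almost convex makes the matroid problem $\np$-hard, already for partition matroids.
\item For graphs with edge weights, we classify every finite set of constraints that are symmetric or have arity at most three as polynomial or $\np$-hard. This extends the dichotomy of~\cite{SZ23} to arbitrary costs and arbitrary degrees.
\end{enumerate}

\begin{table}[tb]
\centering\small
\begin{tabularx}{\textwidth}{@{}p{0.31\textwidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.22\textwidth}@{}}
\toprule
Costs & Graph factors & Linear matroid bases\\
\midrule
Small gaps, no weights & P~\cite{Cor88} & P~\cite{Sza08}\\
Small gaps, with weights & P~\cite{DP17,Kob25} & \textbf{P (Cor.~\ref{cor:linear})}\\
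Almost convex & \textbf{P (Cor.~\ref{cor:graph})} & \textbf{P (Cor.~\ref{cor:linear})}\\
Short, arity at most three & \textbf{P (Cor.~\ref{cor:graph})} & \textbf{P (Cor.~\ref{cor:linear})}\\
Some degree cost not almost convex & \textbf{NP-hard, apart from two classical cases (Thm.~\ref{thm:dichotomy})} & \textbf{NP-hard (Thm.~\ref{thm:hardbase})}\\
\bottomrule
\end{tabularx}
\caption{Factors and bases with degree costs. Bold entries are proved in this paper.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

A \emph{cost function} on a finite set $S$ is a map $h:2^S\to\R\cup\{\infty\}$ whose domain $\dom h=\{Z:h(Z)<\infty\}$ is nonempty. Its \emph{arity} is $|S|$. It is \emph{symmetric} if $h(Z)=f(|Z|)$ for some $f$, which we call its \emph{degree cost}. Symmetric functions are given by the table of $f$, and other functions by their full table. The \emph{constraint} $D$, for a set $D$ of integers, is the degree cost that is $0$ on $D$ and $\infty$ elsewhere. We identify sets with their incidence vectors and write $\ell(Z)=\sum_{e\in Z}\ell_e$. In statements about polynomial time or hardness, all finite data are rational.

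An instance of $\Factor$ is a multigraph with $m$ edges, edge weights $w$, and a cost function $h_v$ on the edges $\delta(v)$ at each vertex $v$. The goal is to find an edge set $F$ minimizing $w(F)+\sum_v h_v(F\cap\delta(v))$. This is also called a valued Boolean edge CSP.

An instance of $\Base$ is a matroid $M$ on a set $E$ of $N$ elements, weights $w\in\R^E$, and a partition of $E$ into nonempty \emph{groups} $S_1,\dots,S_n$ with cost functions $h_1,\dots,h_n$. The goal is to find a base $X$ minimizing
\[
w(X)+\sum_{i=1}^n h_i(X\cap S_i).
\]
In both problems, a solution is \emph{feasible} if its cost is finite.

\begin{definition}[Adjacency and shortness]\label{def:short}
Two distinct sets $X,X'$ are \emph{adjacent} for a cost function $h$ if, for some linear function $\ell$, they are the only minimizers of $h+\ell$. The function $h$ is \emph{short} if $|X\sd X'|\le2$ for all adjacent $X,X'$.
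\end{definition}

Short functions are valuated $\Delta$-matroids in the polyhedral sense of~\cite{CCLV25}, which imposes no parity condition on the domain. Shortness is preserved by adding an affine function. It is also preserved by \emph{complementing} an element $e$, that is, by passing to $Z\mapsto h(Z\sd\{e\})$.

\begin{definition}[Almost convexity]\label{def:almost}
For $a<b$ in $\dom f$, the \emph{chord} $L_{a,b}$ is the affine function that agrees with $f$ at $a$ and $b$. A degree cost $f$ is \emph{almost convex} if, for all $a,b\in\dom f$ with $b-a\ge3$, there is an integer $k$ with $a<k<b$ and $f(k)\le L_{a,b}(k)$.
\end{definition}

Convex functions and constraints with small gaps are almost convex. The next two lemmas are proved in Appendix~\ref{app:proofs}. The second is the usual pivot step of parametric linear programming.

\begin{lemma}\label{lem:short}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
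\item A symmetric function is short if and only if its degree cost is almost convex.
\item The function that equals $w(X)$ on the bases $X$ of a matroid and $\infty$ elsewhere is short.
\end{enumerate}
\end{lemma}

\begin{lemma}[Parametric step]\label{lem:step}
Let $c$ be a cost function on $E$, let $S\subseteq E$, and put $j(Y)=|Y\cap S|$. Suppose that $Y$ minimizes $c-\lambda j$ for some $\lambda\in\R$, and that $j(Z)>j(Y)$ for some $Z\in\dom c$. Then there is a set $Y'$, adjacent to $Y$ for $c$, that satisfies $j(Y')>j(Y)$ and minimizes $c-\lambda'j$ for some $\lambda'\in\R$.
\end{lemma}

In \emph{weighted matroid parity}, the elements of a matroid are partitioned into weighted pairs, called \emph{lines}. The goal is to find a base of minimum weight that is a union of lines, or to report that there is none.

\begin{fact}\label{fact:parity}
A minimum-weight perfect matching in a graph with $r$ vertices and real weights can be found with $O(r^3)$ arithmetic operations~\cite[Chapter~26]{Sch03}. Weighted matroid parity is solvable in polynomial time for matroids given by a matrix over $\Q$ or over a fixed finite field~\cite{IK22}.
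\end{fact}

\section{A Polynomial-Time Algorithm for Almost Convex Costs}\label{sec:algorithm}

Call a cost function \emph{admissible} if it is short and is either symmetric or of arity at most three. A \emph{cell} is a uniform matroid of rank one, so its bases are its single elements.

\begin{theorem}\label{thm:main}
An instance of $\Base$ with admissible cost functions can be solved with one minimum-weight base computation and at most $2N^2$ calls to weighted matroid parity. Each call is on the direct sum of $M$ with $O(N)$ cells and has $O(N^2)$ lines. Each line weight is zero, an input value, or the difference of two input values.
\end{theorem}

The proof has three parts. We divide the domain of each cost function into classes. We then show that adjacent solutions use different classes in at most two groups. Finally, we optimize over any fixed choice of classes by one parity computation, and reach the optimum through at most $N$ moves between adjacent solutions.

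\subsection{Pair slots and runs}

\begin{definition}[Slots and runs]
Let $f$ be a degree cost. A pair $\{a,a+2\}\subseteq\dom f$ is a \emph{pair slot} if
\[
f(a+1)>\tfrac12\bigl(f(a)+f(a+2)\bigr).
\]
A \emph{run} is a connected component of the graph on $\dom f$ whose edges are the pair slots.
\end{definition}

Thus $a\le b$ lie in the same run exactly when $b-a$ is even and $\{a,a+2\},\dots,\{b-2,b\}$ are all pair slots. This depends only on the values of $f$ on $[a,b]$.

\begin{lemma}\label{lem:runs}
Let $f$ be almost convex.
\begin{enumerate}[label=(\alph*),nosep]
\item Along a run, the increments $f(k+2)-f(k)$ are nondecreasing.
\item If $a<b$ lie in $\dom f$, then $f$ does not exceed $L_{a,b}$ at two consecutive integers of $[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\{k-2,k\}$ and $\{k,k+2\}$ be pair slots, and put $L=L_{k-2,k+2}$. If $f(k)>L(k)$, the two slot inequalities give $f(k\pm1)>L(k\pm1)$, contrary to almost convexity. Hence $f(k)\le L(k)$, as required.

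(b) Suppose that $f>L_{a,b}$ at $k$ and $k+1$. Let $a'<k$ and $b'>k+1$ be the nearest integers at which $f\le L_{a,b}$. Then $b'-a'\ge3$, and $f>L_{a,b}\ge L_{a',b'}$ at every integer strictly between them. This contradicts almost convexity.
\end{proof}

\begin{example}
Let $(f(0),\dots,f(5))=(0,4,1,2,\infty,5)$. The chords of length at least three are $L_{0,3}$, $L_{0,5}$, $L_{1,5}$ and $L_{2,5}$. The value $f(2)$ lies below the first three, and $f(3)$ lies below the last. So $f$ is almost convex. Its pair slots are $\{0,2\}$ and $\{3,5\}$, and its runs are $\{0,2\}$, $\{1\}$ and $\{3,5\}$.
\end{example}

We partition the domain of an admissible function $h$ into \emph{classes}. If $h$ is symmetric, two sets are in the same class when their sizes lie in the same run. Otherwise, they are in the same class when their sizes have the same parity. A group $S$ \emph{switches} between feasible solutions $X$ and $X'$ if $X\cap S$ and $X'\cap S$ are in different classes. In particular, a singleton group switches exactly when its element belongs to $X\sd X'$.

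\subsection{Adjacent solutions}

\begin{lemma}[Two switches]\label{lem:two}
Let $g$ be a short function on $E$, let $S_1,\dots,S_n$ be a partition of $E$ into groups with admissible functions $h_1,\dots,h_n$, and put
\[
c(Y)=g(Y)+\sum_{i=1}^n h_i(Y\cap S_i).
\]
If $X$ and $X'$ are adjacent for $c$, then at most two groups switch between them.
\end{lemma}

\begin{proof}
By adding a linear function to $g$, we may assume that $X$ and $X'$ are the only minimizers of $c$. This remains true if we replace some $h_i$ by a function that is nowhere smaller and has the same values at $X\cap S_i$ and $X'\cap S_i$. We use such replacements to split groups, and we move any affine terms into $g$.

We first treat the case in which all $h_i$ are symmetric, by induction on $|E|-n$. Suppose that all groups are singletons. Replacing infinite values of the $h_i$ by a sufficiently large number makes their sum affine and preserves the minimizers. Hence $X$ and $X'$ are adjacent for $g$, and $|X\sd X'|\le2$.

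Now let $S$ be a group with $d=|S|\ge2$ and degree cost $f$. We may assume that $|X\cap S|\le|X'\cap S|$.

\paragraph{Reduction to $X\cap S=\varnothing$ and $X'\cap S=S$.}
Suppose that some $e\in S$ lies outside $X\sd X'$. Make $\{e\}$ a separate group, with the constraint that fixes its status. Give $S\setminus\{e\}$ the degree cost $k\mapsto f(k+|X\cap\{e\}|)$, which is almost convex. The singleton does not switch, and $S\setminus\{e\}$ switches exactly when $S$ did. The induction hypothesis finishes this case.

We may therefore assume that $S\subseteq X\sd X'$. Suppose that there is $e\in X\cap S$. Then there is also $e'\in X'\cap S$. If $d\ge3$, split off $\{e,e'\}$ with the constraint $\{1\}$, and give the rest of $S$ the degree cost $k\mapsto f(k+1)$. Again the number of switching groups is unchanged, and induction applies. If $d=2$, forbid the sizes $0$ and $2$ on $S$, and complement $e$. Up to a constant, $S$ now carries the constraint $\{0,2\}$. It switches neither before nor after this change, and now $X\cap S=\varnothing$ and $X'\cap S=S$.

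\paragraph{A path from $X$ to $X'$.}
Replace $S$ by $d$ singleton groups of cost zero, and call the resulting objective $c^\circ$. With $j(Y)=|Y\cap S|$, we have $c=c^\circ+f\circ j$. The induction hypothesis applies to every pair that is adjacent for $c^\circ$.

The set $X$ is the unique minimizer of $c^\circ$ subject to $j=0$, and $X'$ is the unique minimizer subject to $j=d$. In particular, $X$ minimizes $c^\circ-\lambda j$ for sufficiently negative $\lambda$. Repeated use of Lemma~\ref{lem:step} gives sets
\[
X=Y_0,\ Y_1,\ \dots,\ Y_t=X',\qquad 0=k_0<k_1<\dots<k_t=d,\qquad k_s=j(Y_s),
\]
where consecutive sets are adjacent for $c^\circ$ and each $Y_s$ minimizes $c^\circ-\lambda_sj$ for some $\lambda_s$. Comparing $Y_s$ with $X$ and with $X'$, and taking a convex combination, we obtain
\[
c^\circ(Y_s)\le\Bigl(1-\frac{k_s}{d}\Bigr)c^\circ(X)+\frac{k_s}{d}\,c^\circ(X').
\]
For $0<s<t$ we also have $c(Y_s)>c(X)=c(X')$. Therefore
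\begin{equation}\label{eq:above}
f(k_s)>L_{0,d}(k_s)\qquad(0<s<t).
\end{equation}

\paragraph{Counting switches.}
By induction, at most two groups of $c^\circ$ switch in each step of the path. A step that raises $j$ by $r$ switches at least $r$ of the new singletons. Hence $r\in\{1,2\}$. A step with $r=2$ switches no group outside $S$. A step with $r=1$, which we call a \emph{unit step}, switches at most one such group. Every group outside $S$ that switches between $X$ and $X'$ must switch in some step. So the number of these groups is at most the number of unit steps.

By~\eqref{eq:above} and Lemma~\ref{lem:runs}(b), only the first and the last step can be unit steps. If there is at most one unit step, then at most two groups switch, counting $S$.

If there are two, then $d$ is even and $k_1,\dots,k_{t-1}$ are exactly the odd integers in $[0,d]$. By~\eqref{eq:above}, $f>L_{0,d}$ at all odd integers. By Lemma~\ref{lem:runs}(b), $f\le L_{0,d}$ at all even integers. Thus $\{0,2\},\dots,\{d-2,d\}$ are pair slots, and $S$ does not switch. Again at most two groups switch. This completes the induction.

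\paragraph{Asymmetric groups.}
We reduce the general case to the symmetric one. Let $S$ be a group whose function $h$ is not symmetric, so $|S|\le3$. Put $T=S\cap(X\sd X')$. Then $S$ switches exactly when $|T|$ is odd. Turn the elements of $S\setminus T$ into singleton groups with fixed status. Complement elements of $T$ so that $X\cap T=\varnothing$ and $X'\cap T=T$.

If $T=\varnothing$, nothing remains of $S$. If $|T|\in\{1,2\}$, forbid every subset of $T$ other than $\varnothing$ and $T$. The resulting group is symmetric and almost convex, and it switches exactly when $|T|=1$.

Let $|T|=3$, so that $T=S$. After subtracting an affine function, $h(\varnothing)=h(S)=0$. Write $s_e=h(\{e\})$ and $p_e=h(S\setminus\{e\})$. Since $h$ is short, $\varnothing$ and $S$ are not the only minimizers of $h-\ell$ for any $\ell$. So there is no $\ell$ with
\[
\ell(S)=0\qquad\text{and}\qquad -p_e<\ell_e<s_e\quad(e\in S).
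\]
Hence one of these three open intervals is empty, or their sum does not contain $0$. This leaves three cases. In each we choose $\ell$ with $\ell(S)=0$.
\begin{itemize}[nosep]
\item If $s_e+p_e\le0$ for some $e$, take $\ell_e=s_e$. Replace $h$ by $\ell$, a singleton group $\{e\}$ of cost zero, and the constraint $\{0,2\}$ on $S\setminus\{e\}$.
\item If $\sum_ep_e\le0$, take $\ell_e\le-p_e$ for all $e$. Replace $h$ by $\ell$ and the constraint $\{0,2,3\}$ on $S$.
\item If $\sum_es_e\le0$, take $\ell_e\ge s_e$ for all $e$. Replace $h$ by $\ell$ and the constraint $\{0,1,3\}$ on $S$.
\end{itemize}
In each case the replacement is at least $h$, with equality at $\varnothing$ and $S$. The new groups are symmetric and almost convex, and exactly one of them switches. Treating every asymmetric group in this way preserves the number of switches, so the symmetric case gives the lemma.
\end{proof}

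\subsection{Reduction to weighted matroid parity}

A \emph{profile} chooses one class for each group.

\begin{lemma}[Fixed profile]\label{lem:profile}
A cheapest base with a given profile can be found, or shown not to exist, with one call to weighted matroid parity of the kind described in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
For a group $S$ with function $h$ and chosen class $\mathcal C$, we build a weighted graph $H_S$ with a \emph{port} vertex $q_e$ for each $e\in S$. It has the following property.
\begin{quote}
For $Z\subseteq S$, the graph $H_S-\{q_e:e\in Z\}$ has a perfect matching if and only if $Z\in\mathcal C$. In that case the minimum weight of one is $h(Z)-\kappa$, where $\kappa$ does not depend on $Z$.
\end{quote}

\emph{Symmetric groups.} Let the run be $\{l,l+2,\dots,l+2p\}$. We use Tutte's gadget~\cite{Tut54} with one extra edge per pair slot. Create \emph{absorbers} $a_1,\dots,a_{|S|-l}$, each joined to every port by an edge of weight $0$. For $r=1,\dots,p$, join $a_{2r-1}$ to $a_{2r}$ by a \emph{slot edge} of weight $f(l+2r)-f(l+2r-2)$.

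If $|Z|=k$, the $|S|-k$ remaining ports must be matched to absorbers. The other $k-l$ absorbers must be covered by slot edges. This is possible exactly when $k$ lies in the run, and then any $(k-l)/2$ slot edges can be used. By Lemma~\ref{lem:runs}(a) the first ones are cheapest, and their weights sum to $f(k)-f(l)$.

\emph{Asymmetric groups.} We may assume $|S|=3$: if $|S|=2$, add a dummy element that must not be chosen, and never delete its port. Suppose that $\mathcal C$ consists of even sets. If $\mathcal C=\{\varnothing\}$, attach a pendant vertex to each port by an edge of weight $0$. Otherwise add a vertex $y$, and for each $e$ with $S\setminus\{e\}\in\mathcal C$ add the edge $yq_e$ of weight $h(S\setminus\{e\})$. If $\varnothing\in\mathcal C$, fix one such $e$ and join the other two ports by an edge of weight $h(\varnothing)-h(S\setminus\{e\})$. The property holds for each of the four even sets $Z$, and an odd $Z$ leaves an odd number of vertices.

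If $\mathcal C$ consists of odd sets, complement one element $e$ and use the construction for even sets. Then attach a pendant vertex to $q_e$ by an edge of weight $0$, and make it the new port of $e$. The old port is removed by this edge exactly when $e\notin Z$.

\emph{The parity instance.} Take the direct sum of $M$ with one cell for each vertex of each $H_S$. Every edge $xy$ of $H_S$ becomes a line of the same weight, with one element in the cell of $x$ and one in the cell of $y$. Every $e\in E$ forms a line of weight $w_e$ with a new element in the cell of $q_e$. All cells are nonempty.

A base that is a union of lines consists of a base $X$ of $M$ and, for each group $S$, a perfect matching of $H_S-\{q_e:e\in X\cap S\}$. Conversely, every such choice gives a base of this kind. The lemma follows from the property of $H_S$. The size bounds hold because $H_S$ has $O(|S|)$ vertices and $O(|S|^2)$ edges.
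\end{proof}

\subsection{Removing disagreements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $E=\{e_1,\dots,e_N\}$. For $0\le t\le N$, let $\mathcal I_t$ be the problem of minimizing
\[
w(B)+\sum_ih_i(Y\cap S_i)
\]
over all bases $B$ and sets $Y\subseteq E$ that agree on $e_1,\dots,e_t$. Then $\mathcal I_N$ is the given instance. We solve $\mathcal I_0$ by minimizing each term separately.

\paragraph{Encoding $\mathcal I_t$ as an instance of $\Base$.}
For each $e\in E$, add two cells $\{e^*,u_e\}$ and $\{z_e,\bar z_e\}$ to $M$, with all new weights zero. The groups are:
\begin{itemize}[nosep]
\item $\{e^*:e\in S_i\}$, with the function $h_i$, for each $i$;
\item $\{e,u_e,\bar z_e\}$, with the constraint $\{1,3\}$, for each $e$;
\item $\{z_e\}$, with the constraint $\{1\}$ if $e\in\{e_1,\dots,e_t\}$ and with cost zero otherwise.
\end{itemize}
All these functions are admissible. A base $X$ encodes the pair $B=X\cap E$ and $Y=\{e:e^*\in X\}$. The constraint $\{1,3\}$ says that $z_e\in X$ exactly when $B$ and $Y$ agree on $e$. So feasible bases correspond bijectively to feasible pairs, with the same cost. Let $c_t$ be the objective of this instance, extended by $\infty$ to sets that are not bases.

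\paragraph{From $\mathcal I_{t-1}$ to $\mathcal I_t$.}
Let $X$ be optimal for $\mathcal I_{t-1}$, and put $z=z_{e_t}$. If $z\in X$, then $X$ is optimal for $\mathcal I_t$. Otherwise, consider all profiles of $\mathcal I_t$ that agree with the profile of $X$ on every group other than $\{z\}$, with at most one exception. Solve each by Lemma~\ref{lem:profile}, and keep the cheapest solution. If there is none, report that the instance is infeasible.

To prove correctness, suppose that $\mathcal I_t$ is feasible. Apply Lemma~\ref{lem:step} to $c_{t-1}$ with $S=\{z\}$, $Y=X$ and $\lambda=0$. It gives a set $X'\ni z$ that is adjacent to $X$ and minimizes $c_{t-1}-\lambda'j$. Thus $X'$ is cheapest among the sets containing $z$, so it is optimal for $\mathcal I_t$. By Lemmas~\ref{lem:short}(b) and~\ref{lem:two}, at most two groups switch between $X$ and $X'$. One of them is $\{z\}$. Hence the profile of $X'$ is among those examined. If $\mathcal I_t$ is infeasible, then so is $\mathcal I_N$, and the report is correct.

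\paragraph{Number of calls.}
The group carrying $h_i$ has at most $|S_i|+1$ classes. The constraint $\{1,3\}$ has one class. Only $N-t$ of the groups $\{z_e\}$ have two classes. So step $t$ examines at most $1+N+(N-t)\le2N$ profiles, and there are $N$ steps.
\end{proof}

\subsection{Consequences}

Adding cells to a represented matroid keeps it represented over the same field. Theorem~\ref{thm:main} and Fact~\ref{fact:parity} therefore give the following.

\begin{corollary}\label{cor:linear}
$\Base$ with admissible cost functions is solvable in polynomial time for matroids given by a matrix over $\Q$ or over a fixed finite field. In particular, given sets $D_1,\dots,D_n$ with small gaps, one can find a minimum-weight base $X$ with $|X\cap S_i|\in D_i$ for all $i$.
\end{corollary}

\begin{corollary}\label{cor:graph}
$\Factor$ with admissible cost functions and real data is solvable with $O(m^2)$ calls to minimum-weight perfect matching, and with $O(m^5)$ arithmetic operations in total.
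\end{corollary}

\begin{proof}
For each edge $e=uv$, take two cells $\{e_u,\bar e_u\}$ and $\{e_v,\bar e_v\}$. Give $e_u$ the weight $w_e$ and the other three elements weight zero. Make $\{\bar e_u,\bar e_v\}$ a group with the constraint $\{0,2\}$, so that $e_u$ and $e_v$ are chosen together. For each nonisolated vertex $v$, make $\{e_v:e\in\delta(v)\}$ a group with the function $h_v$. This is an equivalent instance of $\Base$ with $N=4m$.

Every call in Theorem~\ref{thm:main} is now on a direct sum of $O(m)$ cells. With cells as vertices and lines as edges, it is a perfect matching problem, and Fact~\ref{fact:parity} gives the bound.
\end{proof}

As a by-product, the algorithm of~\cite{VNER26} for $\{2,q\}$-additive valuations extends to the following submodular valuations. The proof is in Appendix~\ref{app:allocation}.

\begin{corollary}\label{cor:allocation}
Let $q\ge3$ be odd. Suppose that agent $i$ values a set $A$ of goods at $2|A|+(q-2)\rho_i(A)$, where the $\rho_i$ are rank functions of given matrices, all over $\Q$ or all over one fixed finite field. Then an allocation that maximizes the minimum value can be found in polynomial time.
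\end{corollary}

\section{Hardness beyond Almost Convexity}\label{sec:hardness}

\subsection{Matroid bases}

The next reduction follows the averaging argument used for item values $\{p,q\}$ with $p\ge3$ in~\cite{VNER26}.

\begin{theorem}\label{thm:hardbase}
Let $f:\{0,\dots,d\}\to\Q\cup\{\infty\}$ be a degree cost that is not almost convex. Then $\Base$ is $\np$-hard, even when $M$ is a partition matroid, $w=0$, and every group has degree cost $f$.
\end{theorem}

\begin{proof}
Choose $a,b\in\dom f$ with $p=b-a\ge3$ such that $f>L_{a,b}$ strictly between $a$ and $b$. We reduce from $p$-dimensional matching, which is $\np$-complete for every fixed $p\ge3$~\cite{GJ79}. We may assume that every vertex lies in a hyperedge.

For each hyperedge create a group of size $d$. It consists of $a$ coloops, $d-b$ loops, and one element for each of its $p$ vertices. The elements that stand for the same vertex form a cell. Thus a base assigns every vertex to one hyperedge containing it.

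The sizes $k_i=|X\cap S_i|$ lie in $[a,b]$, and their sum is the same for all bases $X$. Hence $\theta=\sum_iL_{a,b}(k_i)$ is a constant. We have $\sum_if(k_i)\ge\theta$, with equality exactly when every $k_i$ is $a$ or $b$. This means that every hyperedge receives all of its vertices or none. So the optimum is $\theta$ if and only if a perfect matching exists.
\end{proof}

\subsection{Graph factors}

Let $\Gamma$ be a finite set of rational cost functions. In $\Factor(\Gamma)$, the edge weights are arbitrary rationals. Each $h_v$ is a positive rational multiple of a member of $\Gamma$, applied to the edges at $v$ in a specified order.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Suppose that each member of $\Gamma$ is symmetric or has arity at most three. Then $\Factor(\Gamma)$ is solvable in polynomial time if one of the following holds, and is $\np$-hard otherwise.
\begin{enumerate}[label=(\alph*),nosep]
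\item Every $h\in\Gamma$ is short. For symmetric $h$, this means that its degree cost is almost convex.
\item Every $h\in\Gamma$ is submodular.
\item Every $h\in\Gamma$ satisfies $h(X)+h(Y)+h(Z)\ge2h(\operatorname{maj}(X,Y,Z))+h(X\sd Y\sd Z)$ for all $X,Y,Z$, where $\operatorname{maj}$ is the elementwise majority.
\end{enumerate}
\end{theorem}

Let $\VCSP(\Gamma)$ be the problem of minimizing, over Boolean variables, a linear function plus a sum of terms from $\Gamma$. Here a variable may occur in any number of terms.

\begin{fact}[Cohen, Cooper, Jeavons and Krokhin~\cite{CCJK06}]\label{fact:vcsp}
If (b) or (c) holds, then $\VCSP(\Gamma)$ is solvable in polynomial time, also when the terms have positive rational coefficients. Otherwise it is $\np$-hard.
\end{fact}

Fact~\ref{fact:vcsp} is their Boolean classification, applied to $\Gamma$ together with the unary costs $x$ and $1-x$. These two costs exclude the other six tractable classes in that classification. The next lemma is a valued form of Feder's fanout argument~\cite{Fed01}. It needs no assumption on symmetry or arity.

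\begin{lemma}\label{lem:fanout}
If some $h\in\Gamma$ is not short, then $\VCSP(\Gamma)$ reduces to $\Factor(\Gamma)$ in polynomial time.
\end{lemma}

\begin{proof}
Let $A,A'$ be the only minimizers of $h+\ell$, where $|A\sd A'|\ge3$. Since $h$ is rational, $\ell$ can be chosen rational. Fix a rational $\varepsilon>0$ such that every other set exceeds the minimum by at least $\varepsilon$. There are distinct $p,q,r\in A\sd A'$ such that $p$ and $q$ are both in $A$ or both in $A'$.

\emph{An equality gadget.} Take two vertices with the function $\Lambda h$, where $\Lambda>0$ is fixed below. For each argument $s\notin\{p,q\}$, join their $s$-th arguments by an edge of weight $2\Lambda\ell_s$. The arguments $p$ and $q$ of the two vertices are four \emph{free ends}. An edge attached to such an end receives the additional weight $\Lambda\ell_p$ or $\Lambda\ell_q$, respectively.

If the two vertices see the sets $Z_1$ and $Z_2$, the gadget costs $\Lambda(h+\ell)(Z_1)+\Lambda(h+\ell)(Z_2)$. Since $Z_1$ and $Z_2$ agree on $r$, this is minimum exactly when $Z_1=Z_2\in\{A,A'\}$. In one of these two states all four free ends are selected, and in the other none is. Every other state costs at least $\Lambda\varepsilon$ more. Joining $k$ gadgets in a chain leaves $2k+2$ free ends, with the same all-or-none behavior.

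\emph{The reduction.} Optimize separately any variable that occurs in no term from $\Gamma$. Repeat every term four times, and multiply the linear function by four. Each variable now has an even number of occurrences, at least four. Represent each term by a vertex. Represent each variable by a chain whose free ends are joined to its occurrences, and add its linear coefficient to one of these joining edges.

Let $\theta$ be the sum of the minimum costs of all gadgets. Let $W$ bound the absolute value of the remaining cost whenever that cost is finite, and take $\Lambda>2W/\varepsilon$. Edge sets in which all gadgets are minimum correspond to assignments, and cost $\theta$ plus four times the value of the assignment. When finite, this is at most $\theta+W$. Every other edge set costs more than $\theta+W$. Thus the optimum of the factor instance determines that of the given instance, including whether it is infinite.
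\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Case (a) is Corollary~\ref{cor:graph}. Cases (b) and (c) follow from Fact~\ref{fact:vcsp}, with the edges as variables. If all three conditions fail, then $\VCSP(\Gamma)$ is $\np$-hard by Fact~\ref{fact:vcsp}, and Lemma~\ref{lem:fanout} transfers the hardness to $\Factor(\Gamma)$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

For degree costs on linear matroids, tractability is decided by the longest chord that lies strictly below the function between its endpoints. Chords of length two are pair slots and can be handled by matroid parity. Any longer chord encodes multidimensional matching. For graphs the same boundary applies, except for languages that are tractable with no bound on the number of occurrences.

Our algorithm does not cover asymmetric short functions of arity four or more. By Lemma~\ref{lem:fanout}, a polynomial algorithm for them would extend Theorem~\ref{thm:dichotomy} to all Boolean languages. It would also prove the conjecture that edge CSPs with arbitrary $\Delta$-matroid constraints are polynomial; see~\cite{Fed01,KKR19,SZ23}. Our hardness proof for graphs uses edge weights, multipliers and an unrestricted host graph, so it does not classify the versions in which these are restricted. Finally, it would be interesting to reduce the number of matching calls by reusing dual solutions between profiles.

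\begin{thebibliography}{99}\small
\bibitem{AK11} E.~Anshelevich and A.~Karagiozova. Terminal backup, 3D matching, and covering cubic graphs. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{AS09} N.~Apollonio and A.~Seb\H{o}. Minconvex factors of prescribed size in graphs. \emph{SIAM J. Discrete Math.} 23, 2009.
\bibitem{CCLV25} N.~Cheung, T.~Chin, G.~Liu and C.~Vinzant. Valuated delta matroids and principal minors of Hermitian matrices. Preprint, 2025.
\bibitem{CCJK06} D.~Cohen, M.~Cooper, P.~Jeavons and A.~Krokhin. The complexity of soft constraint satisfaction. \emph{Artificial Intelligence} 170, 2006.
\bibitem{Cor88} G.~Cornu\'ejols. General factors of graphs. \emph{J. Combin. Theory Ser. B} 45, 1988.
\bibitem{DO21} G.~Deza and S.~Onn. Optimization over degree sequences of graphs. \emph{Discrete Appl. Math.} 296, 2021. arXiv:1908.09278.
\bibitem{DP17} S.~Dudycz and K.~Paluch. Optimal general matchings. In \emph{WG}, 2018. The weakly polynomial bound is in the updated arXiv version.
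\bibitem{Fed01} T.~Feder. Fanout limitations on constraint systems. \emph{Theoret. Comput. Sci.} 255, 2001.
\bibitem{FT87} A.~Frank and \'E.~Tardos. An application of simultaneous diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7, 1987.
\bibitem{GJ79} M.~Garey and D.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{IK22} S.~Iwata and Y.~Kobayashi. A weighted linear matroid parity algorithm. \emph{SIAM J. Comput.} 51, 2022.
\bibitem{KKR19} A.~Kazda, V.~Kolmogorov and M.~Rol\'inek. Even delta-matroids and the complexity of planar Boolean CSPs. \emph{ACM Trans. Algorithms} 15, 2019. arXiv:1602.03124.
\bibitem{Kob25} Y.~Kobayashi. Optimal general factor problem and jump system intersection. \emph{Math. Program.}, 591--610, 2025. arXiv:2209.00779.
\bibitem{Lov72} L.~Lov\'asz. The factorization of graphs II. \emph{Acta Math. Acad. Sci. Hungar.} 23, 1972.
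\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Seb26} A.~Seb\H{o}. Matchings: source, goal and faithful companion. arXiv:2602.03966, 2026.
\bibitem{SZ23} S.~Shao and S.~\v{Z}ivn\'y. A strongly polynomial-time algorithm for weighted general factors with three feasible degrees. In \emph{ISAAC}, 2023. arXiv:2301.11761.
\bibitem{Sza08} J.~Szab\'o. Matroid parity and jump systems: a solution to a conjecture of Recski. \emph{SIAM J. Discrete Math.} 22, 2008.
\bibitem{Tut54} W.~T.~Tutte. A short proof of the factor theorem for finite graphs. \emph{Canad. J. Math.} 6, 1954.
\bibitem{VNER26} T.~N.~A.~Vu, T.~T.~Nguyen, K.~Elbassioni and J.~Rothe. Settling the computational complexity of max-min allocation with ternary valuations. arXiv:2610.05237, 2026.
\end{thebibliography}

\appendix

\section{Missing proofs from Section~\ref{sec:prelim}}\label{app:proofs}

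\begin{proof}[Proof of Lemma~\ref{lem:short}]
(a) Let $h(Z)=f(|Z|)$. Suppose that $f$ is not almost convex, as witnessed by $a<b$. Choose sets $A\subset B$ of sizes $a$ and $b$. Let $\ell$ be very negative on $A$, very positive outside $B$, and equal to minus the slope of $L_{a,b}$ on $B\setminus A$. Then $A$ and $B$ are the only minimizers of $h+\ell$, so $h$ is not short.

Conversely, let $f$ be almost convex. Suppose that $X,X'$ are the only minimizers of $h+\ell$, with $|X\sd X'|\ge3$. If there are $e\in X\setminus X'$ and $e'\in X'\setminus X$, exchange them. This preserves both sizes and the sum of the two values, so $X\sd\{e,e'\}$ is a third minimizer.

Otherwise we may assume $X\subset X'$, with sizes $a$ and $b$. Choose $k$ as in Definition~\ref{def:almost}. For a uniformly random $k$-set $Z$ with $X\subset Z\subset X'$, the expectation of $(h+\ell)(Z)$ is at most
\[
\frac{b-k}{b-a}\,(h+\ell)(X)+\frac{k-a}{b-a}\,(h+\ell)(X').
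\]
This is the minimum value, so again there is a third minimizer. Both cases are contradictions.

(b) Let $X,X'$ be the only bases minimizing $w+\ell$. By symmetric base exchange, there are $e\in X\setminus X'$ and $e'\in X'\setminus X$ such that $X\sd\{e,e'\}$ and $X'\sd\{e,e'\}$ are bases. Their values have the same sum as those of $X$ and $X'$, so both are minimizers. Hence $X\sd\{e,e'\}=X'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put
\[
\lambda'=\min\Bigl\{\frac{c(Z)-c(Y)}{j(Z)-j(Y)}\;:\;Z\in\dom c,\ j(Z)>j(Y)\Bigr\}.
\]
Then $\lambda'\ge\lambda$. The minimizers of $c-\lambda'j$ include $Y$ and a set with larger $j$. Let $P$ be their convex hull. The vertex $Y$ does not maximize $j$ over $P$, so $P$ has an edge from $Y$ to a vertex $Y'$ with $j(Y')>j(Y)$. Choose a linear function $\ell$ that is minimized over $P$ exactly on this edge. For sufficiently small $\varepsilon>0$, the only minimizers of $c-\lambda'j+\varepsilon\ell$ are $Y$ and $Y'$.
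\end{proof}

\section{Missing proofs from Section~\ref{sec:algorithm}}\label{app:allocation}

\begin{proof}[Proof of Corollary~\ref{cor:allocation}]
Let $G$ be the set of goods. By binary search, it suffices to treat one integer target $T\in[0,q|G|]$. We use the cost function of~\cite{VNER26}:
\[
\Phi(k)=\lceil\psi(k)\rceil,\qquad \psi(k)=k+\tfrac12\max\{T-qk,0\}.
\]
The target is attainable if and only if there are disjoint sets $I_i\subseteq G$, each independent for $\rho_i$, with $\sum_i\Phi(|I_i|)\le|G|$. Indeed, a bundle of rank $k$ and value at least $T$ has at least $\Phi(k)$ goods, so we may take a maximal independent subset of each bundle. Conversely, fill each $I_i$ up to size $\Phi(|I_i|)$ with unused goods, and distribute the rest arbitrarily.

The function $\psi$ is convex. Since $q$ is odd, $\psi$ is integral at one of any two consecutive integers. At such a point $k$ between $a$ and $b$, the value $\Phi(k)=\psi(k)$ is at most the chord of $\psi$, which is at most the chord of $\Phi$. Hence $\Phi$ is almost convex.

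For each agent $i$, take its matroid on the elements $(i,o)$, $o\in G$, and add a parallel copy of every element. Let $r_i$ be its rank, and let $M$ be the direct sum over all agents. For each good $o$, the original elements $(i,o)$ form a group with the constraint $\{0,1\}$. For each agent $i$, the copies form a group whose degree cost is $\Phi(r_i-k)$ for $k\le r_i$ and $\infty$ otherwise. These costs are almost convex.

Every independent set $I_i$ extends to a base of its summand by exactly $r_i-|I_i|$ copies. Thus, with zero weights, this instance of $\Base$ minimizes $\sum_i\Phi(|I_i|)$ over disjoint independent sets. Corollary~\ref{cor:linear} solves it.
\end{proof}

\end{document}
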